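\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\mk}[1]{\mathsf{mk}_{#1}}
\newcommand{\mks}[1]{\mathsf{mk}^{\sigma}_{#1}}
\newcommand{\Loc}[2]{\mathfrak{Loc}[#1\,|\,#2]}
\newcommand{\SK}[2]{\mathscr{S}[#1\,|\,#2]}
\newcommand{\prop}[1]{\mathsf{\Lambda}^{\#}_{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
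\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Separation for the Topographic Propinquity]{A Short Proof of the Separation Property for the Topographic Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Latr\'emoli\`ere's theorem that two pointed proper quantum metric spaces at topographic propinquity zero are isometrically isomorphic. A sequence of tunnels and an ultrafilter define a relation between the two C*-algebras. This relation is a Jordan-Lie algebra, related elements have equal norms, and both of its projections are dense. It therefore extends to the graph of a *-isomorphism. The argument needs no convergence of target sets, no diagonal extraction and no separate construction of an inverse.
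\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two pointed proper metric spaces at Gromov-Hausdorff distance zero are isometric \cite{Gromov81}. A noncommutative version of this fact should recover a product as well as a metric. Rieffel's quantum Gromov-Hausdorff distance recovers the underlying order-unit space \cite[Theorem 7.8]{Rieffel00}. Kerr \cite{Kerr03} and Li \cite{Li03} obtained *-isomorphisms by measuring, respectively, matrix state spaces and the graph of the multiplication. Latr\'emoli\`ere's propinquities \cite{Lat13,Lat13b} obtain them from the Leibniz inequality. All of these distances concern compact quantum metric spaces.

Building on his quantum locally compact metric spaces \cite{Lat12}, Latr\'emoli\`ere introduced in \cite{Lat14} the topographic propinquity between pointed proper quantum metric spaces; see also the survey \cite{Lat15}. The main theorem of that paper, \cite[Theorem 5.3.7]{Lat14}, states that the propinquity vanishes only between isometrically isomorphic spaces. It is the subject of the present note. A different inframetric, with its own separation theorem, has since been proposed in \cite{Lat25}, and we do not discuss it here.

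The proof in \cite{Lat14}, which is the simplest one we know of in the literature, follows a scheme from \cite{Lat13}. A tunnel assigns to each locally supported Lipschitz element a compact \emph{target set}. Blaschke's selection theorem and a diagonal procedure make countably many sequences of target sets converge to points. The resulting map is extended by continuity, shown to be the limit of the remaining target sets, and shown to be a morphism. The construction is then repeated in the opposite direction, and the two maps are proved to be mutually inverse.

We construct the graph of the isomorphism instead. Given tunnels $\A\xleftarrow{\pi_n}\D_n\xrightarrow{\rho_n}\B$ and a free ultrafilter $\U$, consider the pairs
\begin{equation*}
\Big(\lim_\U\pi_n(d_n),\ \lim_\U\rho_n(d_n)\Big)\in\A\oplus\B\text{,}
\end{equation*}
where $(d_n)$ is bounded in norm and in Lip-norm. The set $\Gamma$ of these pairs has three properties:
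\begin{enumerate}
\item it is a Jordan-Lie algebra, by the Leibniz inequality,
\item $\|a\|=\|b\|$ for all $(a,b)\in\Gamma$, because the extents of the tunnels tend to $0$,
\item both of its projections are dense, by the Arzel\`a-Ascoli theorem.
\end{enumerate}
Such a set determines a *-isomorphism. Since $\Gamma$ treats $\A$ and $\B$ alike, anything proved for this isomorphism also holds for its inverse.

The ingredients have precedents. The norm formula and the norm estimate, Lemmas (\ref{norm-lemma}) and (\ref{tunnel-lemma}), are Latr\'emoli\`ere's \cite[Section 4.3]{Lat14}, as is the idea of getting multiplicativity from the Leibniz inequality in a tunnel. The compactness in Lemma (\ref{compact-lemma}) is a form of the criteria of Rieffel \cite{Rieffel98} and Latr\'emoli\`ere \cite{Lat12}. We include their proofs, which take a few lines each. The use of ultrafilters for limits of metric spaces goes back to van den Dries and Wilkie \cite{DW84}. Closest to our method is the Lip-ultraproduct of Guido and Isola \cite{GI06}, which is also built from sequences bounded in Lip-norm, and which they used to study completeness in the compact setting. Our contribution is to apply such sequences to the tunnels themselves and to read the whole theorem off $\Gamma$.

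Sections 2 and 3 recall the definitions and prove the three lemmas just mentioned. Section 4 proves the theorem, and Section 5 compares the two proofs. We take only definitions from \cite{Lat14}, and otherwise use only textbook facts about C*-algebras \cite{Pedersen79} and topology.

\section{Pointed Proper Quantum Metric Spaces}

\subsection{The Spaces and their Isomorphisms}

The definitions in this subsection are those of \cite[Section 3]{Lat14}.

\begin{notation}
For a C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part, $\St(\A)$ for its state space, and $\mathfrak{u}\A$ for $\A$ with a unit adjoined if it has none. States are extended normally to $\A^{\ast\ast}$. The Jordan and Lie products on $\sa{\A}$ are $a\circ b=\frac{1}{2}(ab+ba)$ and $\{a,b\}=\frac{1}{2i}(ab-ba)$, so that:
\begin{equation}\label{product-eq}
ab=a\circ b+i\{a,b\}\text{.}
\end{equation}
A seminorm $\Lip$ is \emph{Leibniz} on a set when, for all $a,b$ in this set, both $\Lip(a\circ b)$ and $\Lip(\{a,b\})$ are at most $\|a\|\Lip(b)+\Lip(a)\|b\|$.
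\end{notation}

\begin{definition}
A \emph{Lipschitz triple} $(\A,\Lip,\M)$ consists of a C*-algebra $\A$, a seminorm $\Lip:\sa{\mathfrak{u}\A}\to[0,\infty]$ which is finite on a dense subspace and vanishes exactly on $\R 1$, and an Abelian C*-subalgebra $\M$, the \emph{topography}, which contains an approximate unit of $\A$. Its \emph{Monge-Kantorovich metric} is the extended metric on $\St(\A)$ given by:
\begin{equation*}
\mk{\Lip}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : a\in\sa{\A},\ \Lip(a)\leq 1\}\text{.}
\end{equation*}
The same formula with $\M$ in place of $\A$ defines $\mks{\Lip}$ on $\St(\M)$.
\end{definition}

By homogeneity, $|\varphi(a)-\psi(a)|\leq\Lip(a)\,\mk{\Lip}(\varphi,\psi)$ whenever both factors are finite, and likewise for $\mks{\Lip}$.

\begin{notation}
Let $\M^\sigma$ be the Gel'fand spectrum of $\M$. The indicator function of a compact set $K\subseteq\M^\sigma$ is a projection $p_K\in\M^{\ast\ast}\subseteq\A^{\ast\ast}$. A state $\varphi$ of $\A$ restricts to a Radon probability measure on $\M^\sigma$, which gives $K$ the mass $\varphi(p_K)$. We set:
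\begin{align*}
\SK{\A}{K}&=\{\varphi\in\St(\A):\varphi(p_K)=1\}\text{,}\\
\Loc{\A}{K}&=\{a\in\sa{\A}: p_Kap_K=a,\ \Lip(a)<\infty\}\text{.}
\end{align*}
Both sets increase with $K$. The union of all the spaces $\Loc{\A}{K}$ is denoted by $\Loc{\A}{\star}$.
\end{notation}

\begin{definition}\label{lcqms-def}
A subset $S$ of $\St(\A)$ is \emph{tame} when the quantity
\begin{equation*}
\sup\{|\varphi(a-p_Kap_K)|:\varphi\in S,\ a\in\sa{\A},\ \Lip(a)\leq 1\}
\end{equation*}
tends to $0$ along the directed set of compact subsets $K$ of $\M^\sigma$. A Lipschitz triple is a \emph{quantum locally compact metric space} when $\mk{\Lip}$ metrizes the weak* topology of every tame set.
\end{definition}

\begin{definition}
A \emph{pointed proper quantum metric space} $\mathbb{A}=(\A,\Lip,\M,\mu)$ is a quantum locally compact metric space with a base point $\mu\in\M^\sigma$, such that:
\begin{enumerate}
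\item $\A$ is separable, and $\Lip$ is Leibniz and norm lower semi-continuous on $\sa{\A}$,
\item $\Loc{\A}{\star}$ is dense in $\sa{\A}$, and $\Loc{\A}{\star}\cap\M$ is dense in $\sa{\M}$,
\item $(\M^\sigma,\mks{\Lip})$ is a metric space whose closed balls are compact.
\end{enumerate}
\end{definition}

By (2), the Gel'fand topology is weaker than the topology of $\mks{\Lip}$, so closed balls are compact for it too. When $K$ is the closed ball of center $\mu$ and radius $r$, we write $\Loc{\A}{r}$ and $\SK{\A}{r}$ for $\Loc{\A}{K}$ and $\SK{\A}{K}$.

From now on, $\mathbb{A}=(\A,\Lip_\A,\M_\A,\mu_\A)$ and $\mathbb{B}=(\B,\Lip_\B,\M_\B,\mu_\B)$ are pointed proper quantum metric spaces.

\begin{definition}\label{iso-def}
A (pointed) \emph{isometric isomorphism} from $\mathbb{A}$ to $\mathbb{B}$ is a *-isomorphism $h:\A\to\B$ such that:
\begin{enumerate}
\item $h(\Loc{\A}{\star})=\Loc{\B}{\star}$, and $\Lip_\B\circ h=\Lip_\A$ on $\Loc{\A}{\star}$,
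\item $h(\M_\A)=\M_\B$,
\item $\mu_\B\circ h=\mu_\A$ on $\M_\A$.
\end{enumerate}
\end{definition}

Such a map sends approximate units to approximate units and restricts to a Jordan-Lie isomorphism from $\Loc{\A}{\star}$ onto $\Loc{\B}{\star}$, so this is \cite[Definition 3.2.16]{Lat14}.

\subsection{Locally Supported Elements}

We shall view an element of $\Loc{\A}{K}$ as a Lipschitz function on $\SK{\A}{K}$. The first lemma shows that this preserves norms.

\begin{lemma}\label{norm-lemma}
If $(\A,\Lip,\M)$ is a Lipschitz triple, $K\subseteq\M^\sigma$ is compact and $a\in\Loc{\A}{K}$, then $\|a\|=\sup\{|\varphi(a)|:\varphi\in\SK{\A}{K}\}$, with $\sup\emptyset=0$.
\end{lemma}

\begin{proof}
In the universal representation, $a=p_Kap_K$ is a self-adjoint operator on the range of $p_K$, extended by zero. So $\|a\|$ is the supremum of $|\langle a\xi,\xi\rangle|$ over the unit vectors $\xi$ in this range, and each such vector defines a state in $\SK{\A}{K}$.
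\end{proof}

\begin{lemma}\label{compact-lemma}
Let $(\A,\Lip,\M,\mu)$ be a pointed proper quantum metric space and let $K\subseteq\M^\sigma$ be compact.
\begin{enumerate}
\item For all $C\geq 0$, the set $\{a\in\Loc{\A}{K}:\|a\|\leq C,\ \Lip(a)\leq C\}$ is norm compact.
\item $K$ is bounded for $\mks{\Lip}$. Consequently, $\Loc{\A}{\star}=\bigcup_{r>0}\Loc{\A}{r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S=\SK{\A}{K}$ is tame: by the Cauchy-Schwarz inequality, $\varphi(p_{K'}ap_{K'})=\varphi(a)$ for all $\varphi\in S$, $a\in\A$ and $K'\supseteq K$. It is also weak* compact: by outer regularity and Urysohn's lemma, it consists of the positive functionals $\varphi$ of norm at most $1$ such that $\varphi(m)\geq 1$ for all $m\in\sa{\M}$ with $m\geq p_K$. By Definition (\ref{lcqms-def}), $(S,\mk{\Lip})$ is therefore compact.

By Lemma (\ref{norm-lemma}), the set in (1) is isometric to a bounded set of $C$-Lipschitz functions on $S$, so it is totally bounded by the Arzel\`a-Ascoli theorem. It is closed because $\Lip$ is lower semi-continuous. This proves (1).

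Restriction to $\M$ is a $1$-Lipschitz map from $(S,\mk{\Lip})$ to $(\St(\M),\mks{\Lip})$. Its range contains $K$, since characters of $\M$ extend to states of $\A$. Hence $K$ is totally bounded in the metric space $(\M^\sigma,\mks{\Lip})$, which proves (2).
\end{proof}

\section{Tunnels}

\subsection{Passages and the Propinquity}

We now recall the definitions of \cite[Sections 4.1, 5.1 and 5.2]{Lat14}, with lift sets and target sets spelled out.

\begin{definition}
A \emph{passage} $(\D,\Lip_\D,\M_\D,\pi,\rho)$ from $\mathbb{A}$ to $\mathbb{B}$ is a quantum locally compact metric space $(\D,\Lip_\D,\M_\D)$, with $\Lip_\D$ lower semi-continuous, together with *-epimorphisms $\pi:\D\to\A$ and $\rho:\D\to\B$ which map $\M_\D$ into $\M_\A$ and $\M_\B$, respectively, and preserve approximate units.
\end{definition}

\begin{definition}\label{admissible-def}
Given such a passage, let $t,\varepsilon>0$ and let $K\subseteq\M_\D^\sigma$ be compact. The pair $(\varepsilon,K)$ is \emph{$t$-admissible} when the following five conditions hold, both as stated and with $(\mathbb{A},\pi)$ and $(\mathbb{B},\rho)$ exchanged:
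\begin{enumerate}
\item[(T1)] if $\varphi\in\SK{\A}{t}$, then $\varphi\circ\pi\in\SK{\D}{K}$,
\item[(T2)] if $\theta\in\SK{\D}{K}$, then $\mk{\Lip_\D}(\theta,\varphi\circ\pi)\leq\varepsilon$ for some $\varphi\in\SK{\A}{t+4\varepsilon}$,
\item[(T3)] if $a\in\Loc{\A}{t}$, there is $d\in\Loc{\D}{K}$ with $\pi(d)=a$, $\Lip_\D(d)\leq\Lip_\A(a)$ and $\rho(d)\in\Loc{\B}{t+4\varepsilon}$,
\item[(T4)] if moreover $a\in\M_\A$, then $d$ can be chosen in (T3) with $\rho(d)\in\M_\B$,
\item[(T5)] $\Lip_\B(\rho(d))\leq\Lip_\D(d)$ for all $d\in\Loc{\D}{K}$,
\end{enumerate}
and when, in addition:
\begin{enumerate}
\item[(T6)] $\Lip_\D$ is Leibniz on $\Loc{\D}{K}$,
\item[(T7)] $\mks{\Lip_\D}(\mu_\A\circ\pi,\mu_\B\circ\rho)\leq\varepsilon$.
\end{enumerate}
A number $\varepsilon>0$ is \emph{$r$-admissible} when there is a nondecreasing family $(K_t)_{0<t\leq r}$ of compact sets such that each $(\varepsilon,K_t)$ is $t$-admissible. A passage which has an $r$-admissible number is an \emph{$r$-tunnel}, and the infimum of these numbers is its \emph{$r$-extent}.
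\end{definition}

\begin{definition}\label{propinquity-def}
Let $\mathcal{T}$ be a class of passages. Let $\prop{r,\mathcal{T}}(\mathbb{A},\mathbb{B})$ be the infimum of the $r$-extents of the $r$-tunnels from $\mathbb{A}$ to $\mathbb{B}$ in $\mathcal{T}$, with $\inf\emptyset=\infty$. The \emph{topographic propinquity} is:
\begin{equation*}
\prop{\mathcal{T}}(\mathbb{A},\mathbb{B})=\min\left\{\inf\left\{\delta>0:\prop{1/\delta,\mathcal{T}}(\mathbb{A},\mathbb{B})<\delta\right\},\ \frac{\sqrt2}{4}\right\}\text{.}
\end{equation*}
\end{definition}

\begin{remark}
We have corrected two misprints in \cite{Lat14}. The truncation above is printed there as a maximum, which could never vanish, and the metric in (T2) is printed with the subscript $\Lip_\B$. Also, \cite{Lat14} requires $\mathcal{T}$ to be \emph{weakly appropriate} for a class of spaces containing $\mathbb{A}$ and $\mathbb{B}$. We need no assumption on $\mathcal{T}$.
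\end{remark}

\subsection{The Norm Estimate}

A tunnel of small extent almost preserves norms, in both directions.

\begin{lemma}\label{tunnel-lemma}
If $(\varepsilon,K)$ is $t$-admissible for a passage $(\D,\Lip_\D,\M_\D,\pi,\rho)$, then for all $d\in\Loc{\D}{K}$:
\begin{equation*}
\|\pi(d)\|\leq\|d\|\leq\|\pi(d)\|+\varepsilon\Lip_\D(d)\text{,}
\end{equation*}
and the same holds with $\rho$ in place of $\pi$.
\end{lemma}

\begin{proof}
The first inequality holds for any *-morphism. If $\theta\in\SK{\D}{K}$ and $\varphi$ is given by (T2), then $|\theta(d)|\leq|\varphi(\pi(d))|+\varepsilon\Lip_\D(d)$. The second inequality now follows from Lemma (\ref{norm-lemma}).
\end{proof}

\section{Separation Property}

\subsection{Links}

Suppose that $\prop{\mathcal{T}}(\mathbb{A},\mathbb{B})=0$. For each integer $n\geq1$, some passage then has a $\frac{1}{\delta}$-admissible number smaller than $\delta$, for some $\delta<\frac1n$. This number is in particular $n$-admissible, so we are in the following situation.

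\begin{hypothesis}\label{zero-hyp}
For each $n\geq 1$, we are given a passage $(\D_n,\Lip_n,\M_n,\pi_n,\rho_n)$ from $\mathbb{A}$ to $\mathbb{B}$ and an $n$-admissible number $\varepsilon_n\leq\frac1n$, with associated compact sets $(K^n_t)_{0<t\leq n}$. We set $\E_n=\Loc{\D_n}{K^n_n}$, which contains $\Loc{\D_n}{K^n_t}$ for all $t\leq n$. We also fix a free ultrafilter $\U$ on the positive integers.
\end{hypothesis}

Recall that every sequence in a compact metric space converges along $\U$, and that limits along $\U$ extend ordinary limits and commute with continuous maps.

\begin{definition}
A \emph{link} from $a\in\sa{\A}$ to $b\in\sa{\B}$ is a sequence of elements $d_n\in\E_n$ such that $\sup_n\left(\|d_n\|+\Lip_n(d_n)\right)<\infty$ and, in norm:
\begin{equation*}
\lim_\U\pi_n(d_n)=a\quad\text{and}\quad\lim_\U\rho_n(d_n)=b\text{.}
\end{equation*}
We denote by $\Gamma$ the set of all pairs $(a,b)$ for which a link exists.
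\end{definition}

\begin{lemma}\label{graph-lemma}
Assume Hypothesis (\ref{zero-hyp}). The set $\Gamma$ is a Jordan-Lie subalgebra of $\sa{\A\oplus\B}$, and $\|a\|=\|b\|$ for all $(a,b)\in\Gamma$.
\end{lemma}

\begin{proof}
For any projection $p\in\D_n^{\ast\ast}$, the elements $d\in\D_n$ with $pdp=d$ form an algebra. Hence, by (T6), termwise real linear combinations, Jordan products and Lie products of links have their terms in $\E_n$ and are bounded in norm and Lip-norm. These operations commute with $\pi_n$, $\rho_n$ and $\lim_\U$, which proves the first claim. If $(d_n)$ is a link from $a$ to $b$, then $\varepsilon_n\Lip_n(d_n)\to0$, so Lemma (\ref{tunnel-lemma}) gives $\|a\|=\lim_\U\|d_n\|=\|b\|$.
\end{proof}

\begin{lemma}\label{existence-lemma}
Assume Hypothesis (\ref{zero-hyp}). For each $a\in\Loc{\A}{\star}$, there is $b\in\Loc{\B}{\star}$ such that $(a,b)\in\Gamma$, $\Lip_\B(b)\leq\Lip_\A(a)$, and $b\in\M_\B$ if $a\in\M_\A$. The same holds with the roles of $\mathbb{A}$ and $\mathbb{B}$ exchanged.
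\end{lemma}

\begin{proof}
By Lemma (\ref{compact-lemma}), we have $a\in\Loc{\A}{r}$ for some $r>0$. For $n\geq r$, let $d_n\in\E_n$ be a lift of $a$ given by (T3) with $t=r$, or by (T4) if $a\in\M_\A$. For $n<r$, let $d_n=0$. By (T3), (T5) and Lemma (\ref{tunnel-lemma}), we have $\rho_n(d_n)\in\Loc{\B}{r+4}$ and:
\begin{equation*}
\Lip_\B(\rho_n(d_n))\leq\Lip_n(d_n)\leq\Lip_\A(a)\text{,}\qquad\|\rho_n(d_n)\|\leq\|d_n\|\leq\|a\|+\Lip_\A(a)\text{.}
\end{equation*}
By Lemma (\ref{compact-lemma}), the sequence $(\rho_n(d_n))$ lies in a compact subset of $\Loc{\B}{r+4}$, so it converges along $\U$ to some $b\in\Loc{\B}{r+4}$. Thus $(d_n)$ is a link from $a$ to $b$. Lower semi-continuity gives $\Lip_\B(b)\leq\Lip_\A(a)$, and if $a\in\M_\A$, then $b\in\M_\B$ because $\M_\B$ is closed. The last assertion follows because admissibility and links are symmetric in $\mathbb{A}$ and $\mathbb{B}$.
\end{proof}

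\subsection{The Main Theorem}

\begin{theorem}[Latr\'emoli\`ere, {\cite[Theorem 5.3.7]{Lat14}}]\label{main-thm}
Let $\mathbb{A}$ and $\mathbb{B}$ be pointed proper quantum metric spaces and let $\mathcal{T}$ be any class of passages. If $\prop{\mathcal{T}}(\mathbb{A},\mathbb{B})=0$, then there is a pointed isometric isomorphism from $\mathbb{A}$ to $\mathbb{B}$.
\end{theorem}

\begin{proof}
We may assume Hypothesis (\ref{zero-hyp}). By Lemma (\ref{graph-lemma}), $\Gamma$ is the graph of a linear isometry which preserves the Jordan and Lie products. By Lemma (\ref{existence-lemma}), its domain and its range are dense in $\sa{\A}$ and $\sa{\B}$. It therefore extends to a linear isometry from $\sa{\A}$ onto $\sa{\B}$, which preserves both products by continuity. By Identity (\ref{product-eq}), the complex linear extension $h:\A\to\B$ is a *-isomorphism.

Lemma (\ref{existence-lemma}) now says that $h$ maps $\Loc{\A}{\star}$ into $\Loc{\B}{\star}$ without increasing Lip-norms. It also says that $h$ maps $\Loc{\A}{\star}\cap\M_\A$ into $\M_\B$, so $h(\M_\A)\subseteq\M_\B$ by density. The same statements hold for $h^{-1}$. This proves Assertions (1) and (2) of Definition (\ref{iso-def}).

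It remains to match the base points. Extend $\mu_\A$ to a state $\varphi$ of $\A$, so that $\varphi\in\SK{\A}{\frac1n}$ for all $n$. By (T1) for $\mathbb{A}$ and (T2) for $\mathbb{B}$, with $t=\frac1n$, there is $\psi_n\in\SK{\B}{\frac5n}$ such that $\mk{\Lip_n}(\varphi\circ\pi_n,\psi_n\circ\rho_n)\leq\varepsilon_n$. Let $a\in\Loc{\A}{\star}\cap\M_\A$ and let $(d_n)$ be a link from $a$ to $h(a)$. Since $\varepsilon_n\Lip_n(d_n)\to 0$, we get:
\begin{equation}\label{base-eq}
\varphi(a)=\lim_\U\varphi(\pi_n(d_n))=\lim_\U\psi_n(\rho_n(d_n))=\lim_\U\psi_n(h(a))\text{.}
\end{equation}
Now $h(a)$ is a Lipschitz function on $(\M_\B^\sigma,\mks{\Lip_\B})$, and $\psi_n$ restricts to a probability measure carried by the ball of center $\mu_\B$ and radius $\frac5n$. So the last limit is $\mu_\B(h(a))$, while $\varphi(a)=\mu_\A(a)$. By density, $\mu_\B\circ h=\mu_\A$ on $\M_\A$.
\end{proof}

\begin{remark}
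We did not use (T7). That condition only tests elements of $\M_\D$, and the lifts in (T3) and (T4) are not required to lie in $\M_\D$. The proof in \cite{Lat14} applies it to arbitrary lifts, which amounts to taking the base points to be states of $\A$ and $\B$ and reading (T7) with $\mk{\Lip_\D}$. Our argument covers this reading too: Identity (\ref{base-eq}) then holds with $\varphi=\mu_\A$ and $\psi_n=\mu_\B$ for every $a\in\Loc{\A}{\star}$, so $\mu_\B\circ h=\mu_\A$ on all of $\A$.
\end{remark}

We also recover \cite[Corollary 5.3.8]{Lat14}. In a \emph{strongly proper} space \cite[Definition 3.2.12]{Lat14}, the seminorm $\Lip$ is defined on a dense subspace of $\A$, where it satisfies $\Lip(ab)\leq\|a\|\Lip(b)+\Lip(a)\|b\|$, and $\A$ has an approximate unit $(e_k)$ in $\Loc{\A}{\star}\cap\M$ with $\|e_k\|\leq1$ and $\Lip(e_k)\to0$.

\begin{corollary}
If, in Theorem (\ref{main-thm}), the spaces $\mathbb{A}$ and $\mathbb{B}$ are strongly proper, then the isomorphism $h$ satisfies $\Lip_\B\circ h=\Lip_\A$ on all of $\sa{\A}$.
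\end{corollary}

\begin{proof}
Let $a\in\sa{\A}$ with $\Lip_\A(a)<\infty$. The elements $a_k=e_kae_k$ lie in $\Loc{\A}{\star}$, converge to $a$, and satisfy $\Lip_\A(a_k)\leq\Lip_\A(a)+2\|a\|\Lip_\A(e_k)$. By lower semi-continuity:
\begin{equation*}
\Lip_\B(h(a))\leq\liminf_k\Lip_\B(h(a_k))=\liminf_k\Lip_\A(a_k)\leq\Lip_\A(a)\text{.}
\end{equation*}
The same argument for $h^{-1}$ gives the reverse inequality.
\end{proof}

\section{Comparison}

Both proofs rest on the norm estimate and on the compactness of sets of locally supported elements bounded in norm and Lip-norm. The following steps of the original proof are no longer needed.

\begin{enumerate}
\item \emph{The study of target sets} \cite[Lemma 4.1.6 and Theorem 4.3.2(2)--(4)]{Lat14}. Their compactness, their diameters and their behavior under sums and products are tracked there through four parameters. A link only has to be bounded, and boundedness is preserved by the algebraic operations.
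\item \emph{Blaschke selection, the diagonal procedure and the passage from a countable set to all Lipschitz elements} \cite[Lemmas 5.3.3 and 5.3.4, Corollary 5.3.5]{Lat14}. One ultrafilter serves all elements at once. Independence from the choice of lifts, continuity and injectivity all follow from the identity $\|a\|=\|b\|$ on $\Gamma$.
\item \emph{The construction and verification of the inverse} \cite[Remark 4.2.3, Lemma 5.3.6 and the second half of the proof of Theorem 5.3.7]{Lat14}. The inverse is $\Gamma$ read from right to left.
\item \emph{The distinction between unital and non-unital algebras} \cite[Proposition 3.3.3]{Lat14}. The norm bound in Lemma (\ref{compact-lemma}) handles both cases together.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{DW84} L. van den Dries and A. J. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984), 349--374.

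\bibitem{Gromov81} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--78.

\bibitem{GI06} D. Guido and T. Isola, \emph{The problem of completeness for Gromov-Hausdorff metrics on C*-algebras}, J. Funct. Anal. \textbf{233} (2006), 173--205, arXiv:math/0502013.

\bibitem{Kerr03} D. Kerr, \emph{Matricial quantum Gromov-Hausdorff distance}, J. Funct. Anal. \textbf{205} (2003), 132--167, arXiv:math/0207282.

\bibitem{Lat12} F. Latr\'emoli\`ere, \emph{Quantum locally compact metric spaces}, J. Funct. Anal. \textbf{264} (2013), 362--402, arXiv:1208.2398.

\bibitem{Lat13} F. Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff propinquity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 365--411, arXiv:1302.4058.

\bibitem{Lat13b} F. Latr\'emoli\`ere, \emph{The dual Gromov-Hausdorff propinquity}, J. Math. Pures Appl. \textbf{103} (2015), 303--351, arXiv:1311.0104.

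\bibitem{Lat14} F. Latr\'emoli\`ere, \emph{Topographic Gromov-Hausdorff quantum hypertopology for quantum proper metric spaces} (2014), arXiv:1406.0233.

\bibitem{Lat15} F. Latr\'emoli\`ere, \emph{Quantum metric spaces and the Gromov-Hausdorff propinquity} (2015), arXiv:1506.04341.

\bibitem{Lat25} F. Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff hypertopology on the class of pointed proper quantum metric spaces} (2025), arXiv:2512.03573.

\bibitem{Li03} H. Li, \emph{C*-algebraic quantum Gromov-Hausdorff distance} (2003), arXiv:math/0312003.

\bibitem{Pedersen79} G. K. Pedersen, \emph{C*-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{Rieffel00} M. A. Rieffel, \emph{Gromov-Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 796, 1--65, arXiv:math/0011063.

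\end{thebibliography}

\end{document}
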